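\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Bscr{\mathscr{B}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\I{\mathfrak{i}}
\newcommand\nullq{\mathbf{A}}
\newcommand\dist{\mathrm{dist}}

\begin{document}

\title[Bounded complete minimal surfaces with Cantor ends]
{A direct construction of bounded complete minimal surfaces with Cantor ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Forstneri\v c's theorem that a suitable Cantor set can be
removed from any compact or bordered Riemann surface so that what remains is a complete
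bounded conformal minimal surface, immersed in $\R^3$ or embedded in $\R^5$. Only classical
function theory is used. Completeness comes from one explicit deformation of the
Weierstrass data, built from a high power of an Ahlfors function. The proof also yields
Cantor sets of zero area.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A conformal immersion of an open Riemann surface into $\R^n$, $n\ge 3$, is minimal exactly
when it is harmonic. It is called \emph{complete} when it sends each divergent path to a path of
infinite length. The Calabi--Yau problem concerns minimal surfaces that are both complete and
bounded. After Jorge and Xavier \cite{JX} had found a complete minimal disc in a slab,
Nadirashvili \cite{N} found one in a ball. See \cite[Chapter 7]{AFL} and \cite{Al} for the
later history.

The subject of this note is the following theorem of Forstneri\v c \cite[Theorem 1.1]{F}.

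\begin{theorem}\label{th:main}
Let $M$ be a compact connected Riemann surface and $n\ge 3$. For some Cantor set $C\subset M$
there is a bounded complete conformal minimal immersion $M\setminus C\to\R^n$, which is an
embedding if $n\ge5$.
\end{theorem}

\begin{remark}
The main result of \cite{F}, Theorem 3.1 there, is more precise. It includes approximation of a
given immersion and control of the image, and it allows $M$ to have finitely or countably many
boundary curves, which are mapped to disjoint Jordan curves. We prove all of this as Theorem
\ref{th:mainbis}. The analogues for other geometries in \cite[Section 4]{F} are not treated here.
\end{remark}

The proof in \cite{F} is a short induction resting on substantial earlier work. It quotes the
Mergelyan theorem for minimal surfaces, obtained in \cite[Chapter 3]{AFL} from Oka theory and convex
integration, and it quotes \cite{AF21} for the bordered case. Above all it quotes the lemma of
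Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite[Lemma 4.1]{ADFL} on enlarging the
intrinsic radius. That lemma is proved by exposing boundary points, solving Riemann--Hilbert problems
on small discs along the boundary, and gluing the solutions to the surface by means of sprays.
Exposing points and the Riemann--Hilbert method also underlie the later papers \cite{Al,AF26}.

We assume none of these results. We deform the Weierstrass form $\phi=2\partial f$ by multiplying it by
complex orthogonal matrices, so that it stays null and free of zeros. The main deformation is
\[
	\phi\longmapsto \exp\bigl(\sqrt N\,z^N\,\Xi\bigr)\phi,\qquad N\to\infty,
\]
where $z$ is a holomorphic function of modulus one on the boundary and $\Xi$ is skew-symmetric with
$\Xi^3=0$. The exponential has three terms. The middle one disappears on integration, and the last one
lengthens all paths to the boundary at once (Lemma \ref{lem:step}). Since the formula is global, nothing has
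to be exposed or glued. The same group action controls the real periods, for flat and nonflat
surfaces alike (Lemma \ref{lem:periods}), and Bj\"orling data take the place of convex integration
(Lemma \ref{lem:arcs}).

Several ideas are borrowed. The use of Pythagoras' theorem is due to Nadirashvili \cite{N}, and its use for
uniform approximation goes back to \cite{MN,ADFL}. The closest precedent of our deformation is the addition of
a term of size $\sqrt N z^N$ to the spinor of a null disc; see Alarc\'on and Forstneri\v c \cite{AF15} and
\cite[Section 3]{ADFL}. For holomorphic maps into balls, Drinovec Drnov\v sek \cite{DD} obtained
completeness from peak functions. The matrices $\exp\Xi$ are the classical Eichler transformations.
Our period and general position arguments are versions of those in \cite{AF14,ADFL}. The induction in
Section \ref{sec:proof} follows \cite{F}, with convex holes as in \cite{Al}, and uses the observation from
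\cite[Lemma 2.2]{AF21} that lower bounds on length survive uniformly small perturbations.

In Section \ref{sec:area} we show that $C$ can be chosen of zero area, which answers \cite[Problem 1.3]{F}.

\section{Tools for the proof}\label{sec:tools}

Fix a compact connected Riemann surface $R$ and an integer $n\ge3$. As in \cite{AF21}, a boundary is
\emph{smooth} if it is of class $\Cscr^r$ for some $r>1$. For a compact set $L\subset R$, let $\Ascr(L)$ be
the algebra of continuous functions on $L$ that are holomorphic in $\mathring L$, and $\Oscr(L)$ the algebra
of functions holomorphic near $L$. We rely on three classical facts.

\begin{enumerate}[(A)]
\item \emph{The Runge--Bishop theorem} \cite{Bi,Ro}. If a nonempty finite set $\Lambda\subset R\setminus L$
meets every component of $R\setminus L$, then the meromorphic functions on $R$ with poles in $\Lambda$ are
dense in $\Ascr(L)$.
\item \emph{Ahlfors' theorem} \cite{Ah}. On a connected compact domain $K\subsetneq R$ with smooth boundary
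there is a nonconstant $z\in\Ascr(K)$ with $|z|=1$ on $bK$. It maps $\mathring K$ onto the unit disc. By
reflection and the Kellogg--Warschawski theorem, $z\in\Cscr^1(K)$ and $dz\neq0$ on $bK$.
\item On an open Riemann surface, finitely many holomorphic functions without a common zero generate the
unit ideal \cite{Fo}, and there is a holomorphic function without critical points \cite{GN}.
\end{enumerate}

Write $x\cdot y=\sum x_jy_j$ for $x,y\in\C^n$, and let $|x|$ be the Hermitian norm. The set
\[
	\nullq_*=\{x\in\C^n\setminus\{0\}:x\cdot x=0\}
\]
consists of the nonzero vectors whose real and imaginary parts are orthogonal and of the same length
$|x|/\sqrt2$. In particular, it contains no real vector.

We call a connected compact set $S=K\cup E\subsetneq R$ \emph{admissible} if $K$ is a finite union of disjoint
compact domains with piecewise smooth boundaries, and $E$ is a finite, possibly empty, union of disjoint
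smooth arcs, each meeting $K$ precisely in its two endpoints. By (C) there is a holomorphic $1$-form $\theta$
without zeros near $S$. A \emph{null form} on $S$ is a form $\phi=h\theta$ with $h\in\Ascr(S)^n$ and
$h(S)\subset\nullq_*$. If $\phi$ has no real periods, that is, $\Re\phi$ integrates to zero over all closed
curves in $S$, then
\begin{equation}\label{eq:W}
	f(p)=f(p_0)+\Re\int_{p_0}^p\phi
\end{equation}
is a conformal minimal immersion of class $\Cscr^1$ on $K$, with $2\partial f=\phi$ and
$|df|=|\phi|/\sqrt2$. Conversely, $2\partial f$ is a null form without real periods for every such immersion.
We write $\dist_f$ for the distance in the metric induced by $f$.

Let $\Bscr$ be the space of skew-symmetric $n\times n$ matrices with entries in $\Oscr(S)$, regarded as a real
vector space. For $B\in\Bscr$ the matrix $\exp(B)$ is complex orthogonal, so $\exp(B)\phi$ is a null form
whenever $\phi$ is.

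\begin{lemma}\label{lem:periods}
Let $\phi$ be a null form on an admissible set $S$, and let the closed curves $\gamma_1,\dots,\gamma_l$ form a basis
of $H_1(S,\Z)$.
\begin{enumerate}[\rm (a)]
\item If $\gamma_0$ is a path in $S$ with distinct endpoints, then the linear map
$B\mapsto\bigl(\Re\int_{\gamma_j}B\phi\bigr)_{j=0}^l$ from $\Bscr$ to $(\R^n)^{l+1}$ is onto.
\item Suppose that $\phi$ has no real periods, and that null forms $\phi_k$ on $S$ converge to $\phi$ uniformly on
$\gamma_1\cup\dots\cup\gamma_l$. Then there are $B_k\in\Bscr$, tending to $0$ uniformly on $S$, such that
$\exp(B_k)\phi_k$ has no real periods for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a finite embedded graph $\Gamma\subset S$ which is a deformation retract of $S$ and has the endpoints of
$\gamma_0$ among its vertices. The $\gamma_j$ are homologous to linearly independent combinations of its edges
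$\sigma_i$, so it suffices to show that $B\mapsto(\Re\int_{\sigma_i}B\phi)_i$ is onto. Suppose that vectors
$v_i\in\R^n$ annihilate its range. Then
\[
	\sum_i\Re\int_{\sigma_i}u\,(v_i\cdot J\phi)=0
\]
for all $u\in\Oscr(S)$ and all constant skew-symmetric $J$. No component of $R\setminus\Gamma$ lies in $S$,
since its boundary would be a nontrivial cycle in $\Gamma$ that bounds in $S$. Hence $\Oscr(S)$ is dense in
$\Cscr(\Gamma)$ by (A), and the identity holds for all continuous $u:\Gamma\to\C$. Thus $v_i\cdot Jh=0$ on
$\sigma_i$ for all $J$, where $h=\phi/\theta$. This makes the real vector $v_i$ a multiple of a null vector,
so $v_i=0$.

(b) By (a), the map $B\mapsto(\Re\int_{\gamma_j}\exp(B)\phi)_{j=1}^l$ has invertible differential at $0$ on a
suitable finite dimensional subspace of $\Bscr$, and it vanishes at $0$. The corresponding maps for $\phi_k$ converge
to it in $\Cscr^1$ near $0$. By the inverse function theorem they have zeros $B_k\to0$.
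\end{proof}

\begin{lemma}\label{lem:arcs}
Let $S=K\cup E$ be admissible, and let $F:S\to\R^n$ be a continuous map which is a conformal minimal immersion
of class $\Cscr^1$ on $K$. Then $F$ can be approximated, uniformly on $S$ and in $\Cscr^1(K)$, by conformal minimal
immersions of neighbourhoods of $S$.
\end{lemma}

\begin{proof}
Put $\phi=2\partial F$ on $K$, and let $\alpha:[0,1]\to E$ parameterize one of the arcs. After a uniformly small change of
$F$ inside the arc, $\beta=F\circ\alpha$ is an immersed $\Cscr^1$ curve with $\dot\beta=\Re\phi(\dot\alpha)$ at both
ends. Since $n\ge3$, there is a continuous field $\nu\perp\dot\beta$ with $|\nu|=|\dot\beta|$ which equals
$\Im\phi(\dot\alpha)$ at both ends. Setting $\phi(\dot\alpha)=\dot\beta+\I\nu$ on each arc, we get a null form
$\phi=h\theta$ on $S$ with $\Re\phi=dF$ on $K$ and along $E$. In particular, $\phi$ has no real periods.

By (A), choose $h_k\in\Oscr(S)^n$ converging to $h$ uniformly on $S$. We claim that the components of $h$ generate
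the unit ideal of $\Ascr(S)$. Otherwise $\chi(h)=0$ for some character $\chi$ of this Banach algebra. Then
$h_k-\chi(h_k)\to h$, so for large $k$ the components of $h_k-\chi(h_k)$ have no common zero near $S$. By (C) they
generate the unit ideal, although $\chi$ annihilates them. This proves the claim.

By the claim and (A), there is $u\in\Oscr(S)^n$ such that $u\cdot h$ has no zeros on $S$. As $h_k\cdot h_k\to0$, the equation
\[
	(h_k+tu)\cdot(h_k+tu)=h_k\cdot h_k+2t\,u\cdot h_k+t^2\,u\cdot u=0
\]
has for large $k$ a unique small root $t=t_k$. It is a simple root, so $t_k\in\Oscr(S)$, and $t_k\to0$ uniformly on $S$.
The forms $(h_k+t_ku)\theta$ are holomorphic and null near $S$ and converge to $\phi$ on $S$. Correct their real periods by
Lemma \ref{lem:periods}(b), and integrate them by \eqref{eq:W} on neighbourhoods that deformation retract onto $S$.
\end{proof}

In the rest of this section $K\subsetneq R$ is a connected compact domain with smooth boundary, $p_0\in\mathring K$,
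and $\|\cdot\|$ is the supremum norm on $K$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Let $f,g:K\to\R^n$ be conformal minimal immersions of class $\Cscr^1$, and let $\delta>0$. There is another such immersion
$f'$ with
\[
	\|f'-g\|^2<\|f-g\|^2+3\delta^2,\qquad \dist_{f'}(p_0,bK)>\dist_f(p_0,bK)+\delta/3 .
\]
\end{lemma}

\begin{proof}
We shall get the better constants $5/2$ and $1/\sqrt8$ up to arbitrarily small errors. So, by Lemma \ref{lem:arcs},
we may assume that $f$ is defined near $K$. Put $\phi=2\partial f$ and $x=f-g$, and let $z$ be as in (B).

\smallskip\noindent\emph{Choice of direction.}
Choose a nowhere vanishing $\Cscr^1$ map $x':bK\to\R^n$ with $|x-x'|<\delta/6$. The bundle $(x')^\perp$ over the circles $bK$ is
orientable, hence trivial, and has rank at least $2$. Two orthonormal sections are the real and imaginary parts of a
$\Cscr^1$ map $v:bK\to\nullq_*$ with
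\begin{equation}\label{eq:v}
	|v\cdot x|<\delta|v|/6 .
\end{equation}
For $b\in\nullq_*$, the set $\{y\in\nullq_*:y\cdot b=0\}$ is the union of the ray $\C^*b$ and a possibly empty smooth complex
hypersurface. Both have real codimension at least $2$ in $\nullq_*$ and depend smoothly on $b$. Since $bK$ has dimension $1$, a
generic small perturbation of $v$ satisfies \eqref{eq:v} as well as $v\cdot\phi\ne0$ and $v_1-\I v_2\neq0$ at every point of $bK$.

For $w=(w_1,\dots,w_{n-2})\in\C^{n-2}$ put
\[
	e=\bigl(1-w\cdot w,\ \I(1+w\cdot w),\ 2w\bigr),\qquad a=(-w_1,\ \I w_1,\ 1,0,\dots,0).
\]
Then $e\cdot e=e\cdot a=0$ and $a\cdot a=1$. If $w=(v_3,\dots,v_n)/(v_1-\I v_2)$, then $e$ is a nonzero multiple of $v$.
With this $w$, choose a continuous function $\lambda>0$ on $bK$ such that the null vector
\begin{equation}\label{eq:c}
	c=-\frac{\lambda^2z}{4}\,\frac{e\cdot\phi}{dz}\;e
\end{equation}
has norm $3\delta/2$. In view of \eqref{eq:v},
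\begin{equation}\label{eq:cbounds}
	\delta<|c|<2\delta\quad\text{and}\quad|c\cdot x|<\delta^2/4\qquad\text{on }bK.
\end{equation}
Use (A) with $L=bK$ to replace $w$ and $\lambda$ by meromorphic functions whose only possible pole in $K$ is a fixed zero of $z$,
so close on $bK$ that \eqref{eq:cbounds} persists. Choose $\rho_0\in(0,1)$ such that $dz\ne0$ and $|c|>\delta$ on the collar
$Z=\{|z|\ge\rho_0\}\subset K$.

\smallskip\noindent\emph{The deformation.}
Define a skew-symmetric meromorphic matrix $\Xi$ by
\[
	\Xi y=\lambda\bigl((a\cdot y)e-(e\cdot y)a\bigr).
\]
Then $\Xi^2y=-\lambda^2(e\cdot y)e$ and $\Xi^3=0$. For large integers $N$ the entries of $z^N\Xi$ lie in $\Ascr(K)$, so
$\phi_N=\exp(\sqrt Nz^N\Xi)\phi$ is a null form on $K$. By \eqref{eq:c},
\begin{equation}\label{eq:phiN}
	\phi_N=\phi+\sqrt N\,z^N\,\Xi\phi+c\,d(z^{2N})\qquad\text{on }Z.
\end{equation}
On compact subsets of $\mathring K$ we have $\sqrt Nz^N\Xi\to0$, hence $\phi_N\to\phi$. Lemma \ref{lem:periods}(b), with a homology basis
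in $\mathring K$, gives $B_N\to0$ such that $\psi_N=\exp(B_N)\phi_N$ has no real periods. The conformal minimal immersions
$f_N=f(p_0)+\Re\int_{p_0}\psi_N$ of $K$ converge to $f$ in $\Cscr^1$ on compact subsets of $\mathring K$. We show that $f'=f_N$ works for large $N$.

\smallskip\noindent\emph{Position.}
For $p\in bK$, let $\sigma\subset Z$ be the arc ending at $p$ on which $z=\rho z(p)$, $\rho_0\le\rho\le1$. The measures
$d(\rho^{2N})$ concentrate at $\rho=1$ with total mass tending to $1$, and $c$ is continuous on $Z$. Hence, uniformly in $p$,
\[
	\int_\sigma\bigl|\sqrt Nz^N\Xi\phi\bigr|=O(N^{-1/2}),\qquad
	\int_\sigma c\,d(z^{2N})=z(p)^{2N}c(p)+o(1).
\]
Also $\int_\sigma|\phi_N|$ is bounded, so $\int_\sigma|\psi_N-\phi_N|=o(1)$. Since $f_N\to f$ on $\{|z|=\rho_0\}$, it follows that
\[
	f_N-g=x+\Re(z^{2N}c)+o(1)\qquad\text{on }bK.
\]
The vector $c$ is null, so \eqref{eq:cbounds} gives
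\[
	\bigl|x+\Re(z^{2N}c)\bigr|^2\le|x|^2+2|c\cdot x|+\tfrac12|c|^2\le|x|^2+\tfrac52\delta^2 .
\]
By the maximum principle, $\|f_N-g\|^2\le\|f-g\|^2+\frac52\delta^2+o(1)$.

\smallskip\noindent\emph{Length.}
On the layer $Z_N=\{|z|^{2N}\ge1/2\}$ we have $|d(z^{2N})|\ge N|dz|$, while the first two terms in \eqref{eq:phiN} are
$O(\sqrt N)|dz|$. Therefore
\[
	|df_N|=|\psi_N|/\sqrt2\ \ge\ (1-o(1))\,\frac{\delta}{\sqrt2}\,|d(z^{2N})|\qquad\text{on }Z_N.
\]
Fix $\rho$ with $|z(p_0)|<\rho<1$. For large $N$, a path from $p_0$ to $bK$ first reaches $\{|z|=\rho\}$ and later crosses $Z_N$,
where $|z|^{2N}$ goes from $1/2$ to $1$. Since $f_N\to f$ in $\Cscr^1$ on $\{|z|\le\rho\}$, we get
\[
	\liminf_{N\to\infty}\dist_{f_N}(p_0,bK)\ge\dist_f\bigl(p_0,\{|z|=\rho\}\bigr)+\delta/\sqrt8 .
\]
As $\rho\to1$, the right-hand side tends to $\dist_f(p_0,bK)+\delta/\sqrt8$.
\end{proof}

Put $\Sigma(K)=K$ if $n\ge5$, and $\Sigma(K)=bK$ if $n=3,4$. In both cases $2\dim\Sigma(K)<n$.
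Fix a Riemannian distance $\mathrm d$ on $R$.

\begin{lemma}\label{lem:radius}
Let $\tau>0$. Every conformal minimal immersion $f:K\to\R^n$ of class $\Cscr^1$ can be approximated uniformly on $K$ by such
immersions $f'$ which are injective on $\Sigma(K)$ and satisfy $\dist_{f'}(p_0,bK)>\tau$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, apply Lemma \ref{lem:step} $k$ times in succession, with $g$ always the original map and
$\delta=\epsilon/\sqrt{3k}$. The result is $\epsilon$-close to $f$, and its boundary distance exceeds $k\delta/3$, which is greater than $\tau$
for large $k$. Call this map $f$ again. It remains to make it injective on $\Sigma=\Sigma(K)$ by a $\Cscr^1$-small change.

As $f$ is an immersion, there is $r>0$ such that all maps $\Cscr^1$-close to $f$ separate distinct points with $\mathrm d(p,q)<r$.
Let $Y=\{(p,q)\in\Sigma^2:\mathrm d(p,q)\ge r\}$ and $\phi=2\partial f$. By compactness of $Y$, there is a finite dimensional subspace
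$V\subset\Bscr$ on which the map in Lemma \ref{lem:periods}(a) is onto whenever $\gamma_0$ joins a pair in $Y$. The small $B\in V$ for which
$\exp(B)\phi$ has no real periods therefore form a manifold $T$ containing $0$. Let $f_B=f(p_0)+\Re\int_{p_0}\exp(B)\phi$ for $B\in T$. After
shrinking $T$, the $\Cscr^1$ map
\[
	T\times Y\ni(B,p,q)\longmapsto f_B(p)-f_B(q)\in\R^n
\]
is a submersion in the variable $B$. By the implicit function theorem its zero set has Hausdorff dimension at most
$\dim T+2\dim\Sigma-n<\dim T$, so the projection of this set to $T$ has measure zero. Take $f'=f_B$ with $B$ small and outside this projection.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $D_1,D_2,\ldots$ be an empty, finite or countable family of pairwise disjoint, smoothly bounded closed discs in $R$ such that
$M=R\setminus\bigcup_iD_i$ is a domain. Then $bM=\bigcup_ibD_i$. The following is the full form of \cite[Theorem 3.1]{F}. The empty family
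gives the compact case.

\begin{theorem}\label{th:mainbis}
Let $P\subset M$ be a compact rectangle in a holomorphic chart, and put
$K_0=R\setminus(\mathring P\cup\mathring D_1\cup\dots\cup\mathring D_m)$ for some $m\ge0$. Let $f:K_0\to\R^n$, $n\ge3$, be a conformal minimal immersion
of class $\Cscr^1$ with values in an open set $\Omega$. Then there are a Cantor set $C\subset P$ and a bounded continuous map
$\tilde f:\overline M\setminus C\to\Omega$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $\tilde f$ is a complete conformal minimal immersion on $M\setminus C$.
\item $\tilde f$ is as close to $f$ as we wish, uniformly on $\overline M\setminus\mathring P$ and in the $\Cscr^1$ norm on a given compact subset of
$M\setminus\mathring P$. If $M=R$, this subset may be all of $M\setminus\mathring P$.
\item $\tilde f$ is injective on $bM$, so the sets $\tilde f(bD_i)$ are pairwise disjoint Jordan curves. If $n\ge5$, then $\tilde f$ is a topological
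embedding of $\overline M\setminus C$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:main} follows by taking $M=R$ and $\Omega=\R^n$. For $f$ we use a holomorphic function without critical points on the complement of
a point of $\mathring P$, given by (C), viewed as a map into $\C=\R^2\subset\R^n$.

\begin{proof}
Fix $p_0\in M\setminus P$. Let $M_0\subset M_1\subset\cdots$ be compact sets whose interiors exhaust $M$, with $M_0$ containing the set given in (b).
Starting from $H_0=\mathring P$ and $f_0=f$, we construct open sets $H_j$ with $\overline H_{j+1}\subset H_j$, each a finite union of convex domains in the
chart with disjoint closures, and conformal minimal immersions $f_j$ of class $\Cscr^1$ on
\[
	K_j=R\setminus\Bigl(H_j\cup\bigcup_{i\le m+j}\mathring D_i\Bigr).
\]
Put $L_j=M_j\setminus H_j$. Given $f_j$ and any $\epsilon_j>0$, we shall find $H_{j+1}$ and $f_{j+1}$ such that:
\begin{enumerate}[(1)]
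\item $f_{j+1}$ is $\epsilon_j$-close to $f_j$, uniformly on $K_j\cap K_{j+1}$ and in $\Cscr^1(L_j)$;
\item $f_{j+1}(K_{j+1}\cap H_j)$ lies in the $\epsilon_j$-neighbourhood of $f_j(bH_j)$;
\item $\dist_{f_{j+1}}(p_0,bK_{j+1})>j+1$, and $f_{j+1}$ is injective on $\Sigma(K_{j+1})$.
\end{enumerate}

\smallskip\noindent\emph{The inductive step.}
In each component of $H_j$ draw the horizontal chord that halves its height if $j$ is even, and the vertical chord that halves its width if $j$ is odd.
Let $E$ be the union of these chords. Extend $f_j$ continuously to $E$ with values in $f_j(bH_j)$, by following on each chord the values of $f_j$ along a
boundary arc with the same ends. Lemma \ref{lem:arcs} approximates this extension by a conformal minimal immersion $g$ of an open set $U\supset K_j\cup E$.
After shrinking $U$, the set $g(U\cap H_j)$ lies in the $\epsilon_j/2$-neighbourhood of $f_j(bH_j)$.

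Each component $G$ of $H_j\setminus E$ is convex, and $G\setminus U$ is compact. Choose a nonempty, smoothly bounded, convex domain that contains
$G\setminus U$ and is relatively compact in $G$. Let $H_{j+1}$ be the union of these domains, so that $K_{j+1}\subset U$. Lemma \ref{lem:radius}, applied to
$g$ on $K_{j+1}$, gives $f_{j+1}$ satisfying (3). If the approximations are close enough, then (1) and (2) hold too. For the $\Cscr^1$ estimate, note that
$L_j\subset\mathring K_{j+1}$ and $f_{j+1}-g$ is harmonic there.

\smallskip\noindent\emph{Choice of the $\epsilon_j$.}
Take $\epsilon_0$ as small as desired, and such that the $2\epsilon_0$-neighbourhood of $f(K_0)$ lies in $\Omega$. Let $j\ge1$. Since $f_j$ is a $\Cscr^1$
immersion of the compact surface $K_j$, there is $r_j\in(0,1)$ such that
\[
	|f_j(p)-f_j(q)|\ge3r_j/4\quad\text{whenever}\quad\dist_{f_j}(p,q)=r_j .
\]
Choose $\epsilon_j<\min\{\epsilon_{j-1}/2,\ r_j/16\}$ so small that every map $2\epsilon_j$-close to $f_j$ in $\Cscr^1(L_j)$ has injective differential on $L_j$, and
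\begin{equation}\label{eq:sep}
	|f_j(p)-f_j(q)|>6\epsilon_j\quad\text{for }p,q\in\Sigma(K_j)\text{ with }\mathrm d(p,q)\ge1/j .
\end{equation}

\smallskip\noindent\emph{The limit.}
At each step every component of $H_j$ splits, and the diameters tend to $0$. Hence $C=\bigcap_jH_j=\bigcap_j\overline H_j$ is a Cantor set.
By (1), the maps $f_j$ converge to a continuous map $\tilde f:\overline M\setminus C\to\R^n$ with
\begin{equation}\label{eq:close}
	|\tilde f-f_j|<2\epsilon_j\quad\text{on }\overline M\setminus H_j,
\end{equation}
and the same bound holds in $\Cscr^1(L_j)$. So $\tilde f$ is a conformal minimal immersion on $M\setminus C$, and (b) holds. Moreover,
\begin{equation}\label{eq:holes}
	\tilde f(H_j\setminus C)\ \text{ lies in the $2\epsilon_j$-neighbourhood of }\ f_j(bH_j).
\end{equation}
Indeed, if $p\in H_l\setminus H_{l+1}$ with $l\ge j$, then $\tilde f(p)$ is within $\sum_{s\ge l}\epsilon_s$ of $f_l(bH_l)$ by (1) and (2). Also by (2),
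$f_{s+1}(bH_{s+1})$ lies within $\epsilon_s$ of $f_s(bH_s)$ for $j\le s<l$. The case $j=0$ of \eqref{eq:close} and \eqref{eq:holes} shows that $\tilde f$ is bounded
and takes values in $\Omega$.

\smallskip\noindent\emph{Completeness.}
As $M\setminus C$ is connected, it suffices to consider a divergent path in $M\setminus C$ starting at $p_0$. It has a cluster point in $C\cup\bigcup_iD_i$, and
this point lies outside $\mathring K_j$ for all large $j$. For such $j$ the path reaches $bK_j$ or clusters on it. By (3), some compact initial part of the path lies in $K_j$
and ends at $f_j$-distance greater than $j$ from $p_0$. On this part mark points $p_0,p_1,\dots,p_k$ in order, each at $f_j$-distance $r_j$ from the previous one,
for as long as possible. Then $(k+1)r_j>j$. By \eqref{eq:close},
\[
	|\tilde f(p_i)-\tilde f(p_{i-1})|\ge3r_j/4-4\epsilon_j>r_j/2 .
\]
So the image of the path has length at least $kr_j/2>(j-1)/2$. Letting $j\to\infty$ proves (a).

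\smallskip\noindent\emph{Injectivity.}
Let $p\ne q$ be points of $bM$, or of $\overline M\setminus C$ if $n\ge5$. For large $j$, both \eqref{eq:sep} and \eqref{eq:close} apply to them, so
$\tilde f(p)\ne\tilde f(q)$. Finally, let $n\ge5$ and $p\in\overline M\setminus C$. For large $j$ we have $\mathrm d(p,\overline H_j)\ge1/j$. Then \eqref{eq:sep},
\eqref{eq:close} and \eqref{eq:holes} show that $\tilde f(H_j\setminus C)$ stays at distance at least $2\epsilon_j$ from $\tilde f(p)$. Since $\tilde f$ is continuous and
injective on the compact set $\overline M\setminus H_j$, its inverse is continuous at $\tilde f(p)$. This proves (c).
\end{proof}

\section{Extension to Cantor sets of zero area}\label{sec:area}

Lemma \ref{lem:arcs} allows $K$ to be disconnected. This gives the following addition, which is not needed for the results above.

\begin{theorem}\label{th:area}
The Cantor set in Theorems \ref{th:main} and \ref{th:mainbis} can be chosen to have zero area.
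\end{theorem}

\begin{proof}
Modify every third step of the induction as follows. In each component $G$ of $H_j$ choose a compact convex polygon $\Pi$ with more than half the area of $G$.
Prolong the angle bisector at each vertex of $\Pi$ outwards until it meets $bG$. The union of $K_j$ with these polygons and segments is an admissible set $S$,
and the components of $H_j\setminus S$ are convex.

Let $W$ be the $\epsilon_j/4$-neighbourhood of the connected set $f_j(bG)$. Extend $f_j$ to $\Pi$ as a conformal affine embedding with small image in $W$,
and then continuously to the segments with values in $W$. Complete the step as before, with $S$ in place of $K_j\cup E$. Conditions (1)--(3) hold, and
$H_{j+1}$ has less than half the area of $H_j$. Horizontal and vertical cuts both still occur infinitely often, so $C$ is a Cantor set, now of zero area.
The rest of the proof is unchanged.
\end{proof}

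\end{document}
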